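\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\B}{\mathbf B}
\newcommand{\PP}{\mathbf P}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\newcommand{\pf}{\noindent\textbf{Proof : }}
\newcommand{\epf}{$\Box$\bigskip}

\title{\sc Automatic overconvergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.}
Let $X$ be a connected projective variety of positive dimension in characteristic $p$, with arbitrary singularities.
We prove that every integrable connection on the tube of $X$ in projective space is a convergent isocrystal.
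More generally, overconvergence is automatic on a geometrically connected variety that contains one complete curve along which the ambient tangent bundle is ample.
It follows that the overconvergent isocrystals on any quasi-projective variety form the category of \emph{all} integrable connections on a suitable germ in $p$-adic projective space.
No Frobenius structure is used.

\medskip\noindent
Mathematics Subject Classification: 14F30, 12H25, 14G22
\end{quote}

\tableofcontents

\section*{Introduction}

Over the complex numbers, an integrable connection on a polydisc is trivial, and so a connection on a tubular neighborhood of a subvariety only sees the subvariety.
Over a $p$-adic field this fails, because the exponential has a finite radius of convergence.
Berthelot's definition of an overconvergent isocrystal (\cite{Berthelot}) has therefore two parts.
One embeds a variety $X$ of characteristic $p$ into a smooth formal scheme $P$ and takes an integrable connection near the tube of $X$.
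Then one requires that its Taylor series converge near the tube of the diagonal.
It is the second part that makes the category independent of $P$.

When can this second requirement be dropped?
The classical answer, which goes back to Dwork, is that it follows from a Frobenius structure (\cite{Berthelot}, 2.5.7).
Without Frobenius, the criteria that we know still ask something of the connection.
On a smooth lifting with normal crossings boundary, Shiho shows that it is enough to test all curves, if the residue field is uncountable (\cite{Shiho}, Theorem 0.1).
His proof goes through the generic radius of convergence and the work of Kedlaya and Xiao (\cite{KedlayaXiao}).
Esnault and Groechenig treat rigid connections for large $p$ (\cite{EsnaultGroechenig}).
The problem that we solve here is to drop the requirement for \emph{all} connections at once, by a condition on the embedding only.
We have not found this problem formulated in print, and we know of no earlier result of this kind for a general variety.

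Our main result is Theorem \ref{main}.
Assume that $X$ is geometrically connected and receives a smooth projective curve along which the tangent bundle of $P$ is ample.
Then every integrable connection on a strict neighborhood of the tube of $X$ is overconvergent.
For a closed subvariety of projective space this gives a complete answer: all connections on the tube are convergent if and only if the variety has no isolated point (Corollary \ref{proj}).
For an arbitrary quasi-projective variety $X$, we may multiply by a projective line without changing the isocrystals.
We find that the overconvergent isocrystals on $X$ are exactly the integrable connections defined near the tube of $X\times\PP^1$ in a projective space (Theorem \ref{all}).

The proof has a local half and a global half.
The local half says that a connection is overconvergent as soon as it is trivial on \emph{one} residue polydisc (Theorem \ref{transfer}).
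For a disc, this is a consequence of Dwork's transfer principle and the continuity theorem of Christol and Dwork (\cite{ChristolDwork}).
For smooth liftings it is close to results of \cite{KedlayaXiao} and \cite{Shiho}, and the estimates that we use are of the same kind as those of Baldassarri and Di Vizio (\cite{BaldassarriDiVizio}).
We need it for singular varieties and in the directions normal to $X$, and we give a full proof.
As a by-product, the uncountability assumption can be removed from the theorem of Shiho quoted above (Corollary \ref{curves}).

The global half produces this polydisc, and it is the new point.
We use Mori's device (\cite{Mori}) of composing a curve with Frobenius in order to make it move.
The curve then lifts to a family of \emph{complete} curves of characteristic zero inside the tube.
All of them pass through one point, while a second point sweeps out almost a whole residue polydisc.
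A connection cannot vary in such a family, and it is therefore trivial on the polydisc.

\section*{Warning}

Our condition on the embedding is sufficient, and we show by examples that it cannot simply be omitted.
We do not claim that it is necessary.
In particular, we do not classify the non-complete subvarieties of projective space for which overconvergence is automatic.

\section*{Notations}

We write $\B^n(r)$ for the closed polydisc of radius $r$ and $\B^n(1^-)$ for the open unit polydisc.
A \emph{connection} is a vector bundle with an integrable connection, and it is \emph{trivial} if it has a basis of horizontal sections.
In characteristic zero, a coherent module with a connection on a smooth space is locally free.
Hence a horizontal morphism on a connected smooth space is bijective if it is so at one point.

\section*{Conventions}

We fix a complete extension $K$ of $\mathbf Q_p$, with $|p|=1/p$, valuation ring $\V$ and residue field $k$.
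All radii belong to $|K^\times|^{\mathbf Q}$.
Analytic spaces are those of Berkovich (\cite{Berkovich}), coherent sheaves are taken for the G-topology, and smooth spaces may have a boundary.
We fix a smooth, separated, quasi-compact formal $\V$-scheme $P$ of pure relative dimension $n\geq1$, and a locally closed subscheme $X\subset P_k$ with closure $\bar X$.

\section{Connections on tubes}

The tube $\tube X\subset P_K$ is the set of points that specialize into $X$.
We denote by $\MIC(X,P)$ the direct limit of the categories of connections on the strict neighborhoods of $\tube X$ in $\tube{\bar X}$.
If $X$ is closed in $P_k$, this is the category of connections on $\tube X$.
When $P$ is proper, strict neighborhoods are just neighborhoods for the Berkovich topology, so that $\MIC(X,P)$ is the category of connections on the germ of $P_K$ along $\tube X$ (\cite{LeStumSite}, Propositions 4.1 and 6.8).

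An object is \emph{overconvergent} if its formal Taylor isomorphism converges on a strict neighborhood of the tube of $X$ in $P\times P$.
One says \emph{convergent} when $X=\bar X$.
These objects form a full subcategory
$$
\Isoc^\dagger(X\subset\bar X/K)\subset\MIC(X,P).
$$
It is functorial and independent of $P$.
If $\bar X$ is proper, it only depends on $X$ and is written $\Isoc^\dagger(X/K)$ (\cite{Berthelot}, 2.3).

\bigskip

A \emph{chart} is an affine open $U=\Spf A\subset P$ with \'etale coordinates $t_1,\ldots,t_n$.
The operators $\partial^{[\underline k]}=\partial^{\underline k}/\underline k!$ preserve $A$.
Therefore $a\mapsto\sum\partial^{[\underline k]}(a)u^{\underline k}$ defines a \emph{translation}
$$
\tau:U_K\times\B^n(1^-)\to U_K,
$$
and we have
\begin{equation}\label{lip}
|(\tau^*a-a)(x,u)|\leq\max_i|u_i|\qquad\text{for all }a\in A.
\end{equation}

Let $L$ be a complete extension of $K$ and $z$ a point of $X$ with values in the residue field of $L$.
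If $x\in P_K(L)$ lifts $z$, then $\tau(x,-)$ identifies $\B^n_L(1^-)$ with the \emph{residue polydisc} $\tube z\subset P_L$.
We will say that $E\in\MIC(X,P)$ is \emph{solvable at $z$} if it is trivial on $\tube z$.
An overconvergent object is solvable at every $z$: restrict its Taylor isomorphism to $\{x\}\times\tube z$.

We will use the following criterion of Berthelot (\cite{Berthelot}, 2.2, in particular 2.2.13; see also \cite{LeStumBook}, 4.3).
Overconvergence is local on $P$ and on $X$.
We may thus assume that $P$ is a chart and that $X=Y\setminus V(g)$, where $Y=V(f_1,\ldots,f_s)\subset P_k$ plays the role of $\bar X$.
Consider the affinoid domains
$$
W_\delta^\lambda=\{x\in P_K,\ |f_i(x)|\leq\delta\text{ for all }i,\ |g(x)|\geq\lambda\}.
$$
Given $\delta<1$, any strict neighborhood contains $W_\delta^\lambda$ for $\lambda<1$ close to $1$.
Then $E$ is overconvergent if, whenever $\eta\leq\delta<1$, we have
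\begin{equation}\label{crit}
\|\partial^{[\underline k]}e\|\,\eta^{|\underline k|}\to0\qquad\text{for all }e\in\Gamma(W_\delta^\lambda,E)
\end{equation}
for all $\lambda<1$ close enough to $1$.
Here $\|\cdot\|$ is any norm defining the canonical topology of this finite module.

\section{Radius of convergence}

In this section, $S$ is a reduced affinoid space and $M$ is a vector bundle on $S\times\B^n(\rho)$ with an integrable connection relative to $S$.
For $y\in S$, we write $M_y$ for its fibre, a connection on $\B^n_{\cH(y)}(\rho)$.
We set
$$
R(y)=\sup\{r\leq\rho,\ M_y\text{ is trivial on }\B^n(r)\}.
$$
Let $M_0$ be the restriction of $M$ to $S\times\{0\}$.
We embed it as a direct summand of some $\cO_S^N$, which gives a norm on each of its fibres.
The Taylor series of a section $e$ of $M$ is
$$
T(e)=\sum e_{\underline k}u^{\underline k}\in M_0[[u]],\qquad e_{\underline k}=(\partial^{[\underline k]}e)_{|u=0}.
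$$
The map $T$ induces the unique horizontal isomorphism between the formal completion of $M$ and $M_0[[u]]$ that is the identity at $u=0$.

\begin{lem}\label{taylor}
The connection $M_y$ is trivial on $\B^n(r)$ if and only if $|e_{\underline k}(y)|r^{|\underline k|}\to0$ for all $e$ in a set of generators of $M$.
In this case the same holds for all sections of $M$.
\end{lem}

\pf
If these series converge, $T$ is a horizontal morphism from $M_y$ to a trivial connection on $\B^n(r)$.
It is bijective at the origin, hence everywhere.
Conversely, a trivialization may be normalized to be the identity at the origin, and then it coincides with $T$.
\epf

In particular, triviality on a closed polydisc is insensitive to extension of the ground field.
The same holds for solvability, because an open polydisc is the increasing union of closed ones.

\begin{prop}\label{max}
If $R>r$ on the Shilov boundary of $S$, then $\|e_{\underline k}\|\,r^{|\underline k|}\to0$ for all sections $e$ of $M$.
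In particular, $R\geq r$ everywhere.
\end{prop}

\pf
The Shilov boundary is finite, and the supremum norm of $e_{\underline k}$ is attained on it.
Since $S$ is reduced, this norm defines the canonical topology (\cite{BGR}, 6.2.4).
It remains to apply Lemma \ref{taylor}.
\epf

We now need two estimates in one variable $s$.
Let $L$ be a complete extension of $K$ and $G$ a $\mu\times\mu$ matrix of functions on $\B^1_L(r)$, with Gauss norm $|G|_r$.
Let $Z=\sum Z_ms^m$ be the formal solution of
$$
Z'=ZG,\qquad Z_0=1.
$$
If $G$ is the matrix of a connection in some basis, then $Z$ is the matrix of $T$.
The first estimate is the theorem of Dwork and Robba (\cite{DworkRobba}; see \cite{DGS}, IV.3 for systems).

\begin{lem}[Dwork--Robba]\label{DR}
If $Z$ converges and is invertible on $\B^1_L(r)$, then
$$
|Z_m|r^m\leq c\,m^{\mu-1}\max(1,r|G|_r)^{\mu-1}\qquad\text{for all }m\geq1,
$$
where $c$ only depends on $p$ and $\mu$.
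\end{lem}

\begin{lem}\label{small}
If $r|G|_r\leq p^{-N}$ for an integer $N\geq0$, then the radius of convergence of $Z$ is at least $r\,p^{-1/(p^N(p-1))}$.
\end{lem}

\pf
Write $G=\sum G_js^j$, so that $|G_j|\leq p^{-N}r^{-j-1}$.
From $mZ_m=\sum_{i+j=m-1}Z_iG_j$, we see that $Z_m$ is a sum of terms
$$
\frac{G_{m_1-1}G_{m_2-m_1-1}\cdots G_{m_q-m_{q-1}-1}}{m_1m_2\cdots m_q},\qquad 0<m_1<\cdots<m_q=m.
$$
The numerator has norm at most $p^{-Nq}r^{-m}$.
The $m_i$ are distinct, so the $p$-adic valuation of the denominator is at most
$$
\sum_{a\geq1}\min(q,m/p^a)\leq Nq+\frac m{p^N(p-1)}.
$$
Thus $|Z_m|\leq r^{-m}p^{m/(p^N(p-1))}$.
\epf

\begin{prop}\label{cont}
The function $R$ is continuous on $S$.
\end{prop}

\pf
We first reduce to one variable.
Let $M'$ be the pull-back of $M$ by
$$
(S\times\B^n(1))\times\B^1(\rho)\to S\times\B^n(\rho),\qquad(y,v,s)\mapsto(y,sv),
$$
and let $R'$ be its radius function on $S\times\B^n(1)$.
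Let $\gamma(y)\in S\times\B^n(1)$ be the Gauss point above $y$, given by $|\sum a_{\underline k}v^{\underline k}|=\max|a_{\underline k}(y)|$.
The map $\gamma$ is continuous.
The coefficient of $s^m$ in the Taylor series of the pull-back of $e$ is $\sum_{|\underline k|=m}e_{\underline k}v^{\underline k}$.
Lemma \ref{taylor} therefore gives
\begin{equation}\label{gauss}
R=R'\circ\gamma .
\end{equation}
So we may assume that $n=1$.

Fix $y_0\in S$ and $r\leq\rho$.
The ring of functions on $\B^1_{\cH(y_0)}(r)$ is a principal ideal domain, and $M_{y_0}$ has a basis on this disc.
Functions defined near $y_0$ have dense image in $\cH(y_0)$.
We may therefore approximate any such basis, as closely as we wish, by sections of $M$ on $S'\times\B^1(r)$, where $S'$ is an affinoid neighborhood of $y_0$.
A close enough approximation is still a basis above $y_0$.
The locus where it fails to be a basis is compact, and its image in $S'$ avoids $y_0$.
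After shrinking $S'$, we get a basis on $S'\times\B^1(r)$.
Let $G$ be the matrix of the connection in this basis and $Z$ the corresponding formal solution.
The functions $y\mapsto|G(y)|_r$ and $y\mapsto|Z_m(y)|$ are continuous on $S'$.

Assume that $y_0$ lies in the closure of $\{R>r\}$.
Since $|G(y)|_r$ is bounded on $S'$, Lemma \ref{DR} gives a constant $c'$ with $|Z_m(y)|r^m\leq c'm^{\mu-1}$ for all $m\geq1$ and all $y\in S'$ with $R(y)>r$.
These inequalities pass to $y_0$, and so $R(y_0)\geq r$.
This proves upper semicontinuity.

Assume now that $R(y_0)>r$, and fix $N$.
We start with a horizontal basis of $M_{y_0}$ on $\B^1(r)$ and approximate it so closely that $r|G(y_0)|_r<p^{-N}$.
The same inequality holds near $y_0$.
Lemma \ref{small} gives $R\geq r\,p^{-1/(p^N(p-1))}$ near $y_0$.
Since $N$ is arbitrary, this proves lower semicontinuity.
\epf

\begin{cor}\label{lines}
Let $E$ be a connection on $\B^n(1^-)$ and $\Sigma\subset\V^n$ a subset whose reduction is Zariski dense in $\mathbf A^n_k$.
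If the pull-back of $E$ by $s\mapsto sv$ is trivial on $\B^1(1^-)$ for all $v\in\Sigma$, then $E$ is trivial.
\end{cor}

\pf
Fix $\rho<1$ and take for $S$ a point.
We have $R'=\rho$ on $\Sigma$.
Any finite set of polynomials attain their Gauss norms at a common point of $\Sigma$, so the Gauss point of $\B^n(1)$ lies in the closure of $\Sigma$.
Proposition \ref{cont} and (\ref{gauss}) give $R=\rho$.
\epf

\section{Transfer}

We fix $E\in\MIC(X,P)$.

\begin{prop}\label{pointwise}
If $E$ is solvable at every point of $X$ with values in the residue field of a complete extension of $K$, then $E$ is overconvergent.
\end{prop}

\pf
We check (\ref{crit}).
Given $\eta\leq\delta<1$, choose $\delta<\rho<\lambda_0<1$ such that $E$ is defined on $S=W_\rho^{\lambda_0}$.
By (\ref{lip}), $\tau$ maps $S\times\B^n(\rho)$ into $S$, and we apply the previous section to $M=\tau^*E$.

A point $y\in S$ with $|g(y)|=1$ lies in $\tube X$.
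Then $M_y$ is the restriction of $E$ to a part of a residue polydisc over $\cH(y)$, and so $R(y)=\rho$.
By Proposition \ref{cont}, the set $\{R\leq\eta\}$ is compact.
We have $|g|<1$ on it, so it does not meet $W_\rho^\lambda$ when $\lambda$ is close to $1$.
Proposition \ref{max}, applied to $W_\rho^\lambda$, gives $\|\partial^{[\underline k]}e\|\eta^{|\underline k|}\to0$ for all sections $e$ of $E$ on $W_\rho^\lambda$.

These sections generate $E$ on $W_\delta^\lambda$.
Moreover, $\tau$ maps $W_\delta^\lambda\times\B^n(\eta)$ into $W_\delta^\lambda$, so that any function $a$ on $W_\delta^\lambda$ satisfies $\|\partial^{[\underline k]}a\|\eta^{|\underline k|}\to0$.
The Leibniz rule now gives (\ref{crit}).
\epf

\begin{prop}\label{propagate}
Assume that $K$ is algebraically closed and $X$ is connected.
If $E$ is solvable at one point of $X(k)$, it is solvable at all of them.
\end{prop}

\pf
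Any two closed points of an irreducible variety lie on an irreducible curve (\cite{Mumford}, \S6).
Hence any two points of $X(k)$ are joined by a chain of such curves.
We normalize these curves and cover them by small affine open subsets.
We are left with the following situation: $C$ is a connected affine curve, \'etale over $\mathbf A^1_k$, and $f:C\to X$ is a morphism with values in a chart.
We know that $E$ is solvable at $f(c_0)$ for some $c_0\in C(k)$, and we want the same for any $c\in C(k)$.

Lift $C$ to a formal scheme $\cC$ which is \'etale over $\hat{\mathbf A}^1_\V$.
By finite presentation, $f$ lifts modulo some nonzero element of the maximal ideal of $\V$.
By smoothness of $P$, it then lifts to a morphism $F:\cC\to P$.
For $\rho<1$, let $M$ be the pull-back of $E$ by
$$
\cC_K\times\B^n(\rho)\to\tube X,\qquad(y,u)\mapsto\tau(F(y),u).
$$
This map sends $\tube{c_0}\times\B^n(\rho)$ into $\tube{f(c_0)}$.
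Hence $R=\rho$ on the residue disc $\tube{c_0}$.

Since $C$ is integral, the Shilov boundary of $\cC_K$ is a single point $\xi$.
It is the limit, as $\theta\to1$, of the Gauss points of radius $\theta$ in $\tube{c_0}$.
Indeed, the expansion on $\tube{c_0}$ of a function of norm one has integral coefficients, and one of them is a unit.
Proposition \ref{cont} gives $R(\xi)=\rho$, and then Proposition \ref{max} gives $R=\rho$ on all of $\cC_K$.
We evaluate at a rational point above $c$ and let $\rho$ tend to $1$.
This shows that $E$ is trivial on $\tube{f(c)}$.
\epf

\begin{thm}\label{transfer}
Let $\Omega$ be a complete algebraically closed extension of $K$, with residue field $\kappa$.
Then $E$ is overconvergent if and only if it is solvable at one closed point of each connected component of $X_\kappa$.
\end{thm}

\pf
We already know that the condition is necessary.
Conversely, let $z$ be a point of $X$ with values in the residue field of a complete extension $L$.
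Choose a complete algebraically closed extension $\Omega'$ of $K$ that contains both $\Omega$ and $L$, and let $\kappa'$ be its residue field.
Each connected component of $X_{\kappa'}$ comes from a component of $X_\kappa$, and so it contains a point where $E$ is solvable.
Proposition \ref{propagate}, over $\Omega'$, shows that $E$ is solvable at $z$.
We conclude with Proposition \ref{pointwise}.
\epf

The following consequence is not needed later.
It contains Theorem 0.1 of \cite{Shiho}, with no assumption on the cardinality of $k$ or on the boundary.

\begin{cor}\label{curves}
Assume that $K$ is discretely valued and $X$ is open in $P_k$.
If the restriction of $E$ to every smooth locally closed formal curve of $P$ with special fibre in $X$ is convergent, then $E$ is overconvergent.
\end{cor}

\pf
We may assume that $X$ is connected.
Choose a closed point $x\in X$, separable over $k$, and a chart $t:U\to\hat{\mathbf A}^n_\V$ with $x\in U_k\subset X$ and $t(x)=0$.
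Let $\Omega$ be the completed algebraic closure of $K$.
Each geometric component of $X$ contains a point $z$ above $x$, and $t$ identifies $\tube z$ with $\B^n_\Omega(1^-)$.

A separable closed point of $\PP^{n-1}_k$ lifts to a closed formal subscheme $\Spf\V'\subset\hat\PP^{n-1}_\V$ that is \'etale over $\V$.
This defines a line through the origin
$$
\hat{\mathbf A}^1_{\V'}\to\hat{\mathbf A}^n_\V,
$$
which is an immersion away from the origin.
Its pull-back $D$ to $U$ is a smooth formal curve, and a dense open part of $D$ is a locally closed curve of $P$.
On this open part, $E$ is convergent by assumption.
Theorem \ref{transfer}, applied to $D$, shows that $E$ is solvable at all geometric points of $D_k$.
Therefore $E$ is trivial along the corresponding lines of $\tube z$.

Separable closed points are dense in $\PP^{n-1}_k$.
Corollary \ref{lines}, over $\Omega$, shows that $E$ is solvable at $z$, and we apply Theorem \ref{transfer} again.
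\epf

\section{Complete curves}

In this section, $K$ is algebraically closed.
Our first statement is an analytic form of the K\"unneth formula for the de Rham fundamental group (see \cite{Zhang} for the algebraic homotopy sequence).

\begin{prop}\label{rigid}
Let $C$ be a connected smooth projective curve over $K$, let $B=\B^n(1)$, and let $M$ be a connection on $C^{\mathrm{an}}\times B$.
If $M$ is trivial on $\{c\}\times B$ for one point $c\in C(K)$, then it is trivial on $\{c\}\times B$ for all $c\in C(K)$.
\end{prop}

\pf
Call $c_0$ the given point.
Let $M_0$ be the restriction of $M$ to $C^{\mathrm{an}}\times\{0\}$, and set $H=\mathcal Hom(\mathrm{pr}_1^*M_0,M)$.
We will show that $\mathrm{pr}_1^*M_0\simeq M$, which is enough.

Let $A=\cO(B)$, and denote by a hat the completion at the origin.
The component of the connection along $C$ is an $A$-linear map
$$
\nabla_C:\Gamma(C^{\mathrm{an}}\times B,H)\to\Gamma(C^{\mathrm{an}}\times B,H\otimes\Omega^1_C).
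$$
By GAGA over $A$ (\cite{Kopf}) and the theorem on formal functions, both sides are finite $A$-modules, and their completions are the modules of sections on the formal completion along $C\times\{0\}$.
Let $N$ be the kernel of $\nabla_C$.
Then $\hat N$ is the module of formal sections killed by $\nabla_C$.
By integrability, the derivations $\partial_i$ of $B$ act on $N$.

The identity of $M_0$ extends uniquely to a formal section $\varphi$ of $H$ killed by the $\partial_i$.
The section $\nabla_C\varphi$ is also killed by the $\partial_i$, and it vanishes on $C\times\{0\}$.
Hence it is zero, and $\varphi\in\hat N$.

Restriction to $\{c_0\}\times B$ is a horizontal map
$$
N\to H_0:=\Gamma(\{c_0\}\times B,H).
$$
It is injective, because a horizontal section on a connected curve that vanishes at one point is zero.
Its cokernel $Q$ is a finite $A$-module with a connection.
It is therefore projective, and embeds into $\hat Q$.

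By assumption, $H_0$ is a trivial connection.
The image of $\varphi$ in $\hat H_0$ is horizontal, and so it lies in $H_0$.
It vanishes in $\hat Q$, hence in $Q$.
Since $\hat N\to\hat H_0$ is injective, this shows that $\varphi\in N$.
Thus $\varphi$ is a horizontal morphism $\mathrm{pr}_1^*M_0\to M$ on $C^{\mathrm{an}}\times B$.
It is bijective on $C^{\mathrm{an}}\times\{0\}$, and therefore everywhere.
\epf

We now construct families to which this proposition applies.
We denote by $T_P$ the tangent bundle of $P$ over $\V$.

\begin{lem}\label{frob}
Let $\mathcal F$ be an ample vector bundle on a connected smooth projective curve $C$ over $k$.
There is a finite morphism $\phi:C'\to C$ of connected smooth projective curves such that
$$
H^1(C',\phi^*\mathcal F(-c_0-c_1))=0\qquad\text{for all }c_0,c_1\in C'(k).
$$
\end{lem}

\pf
This is standard (see \cite{Barton}).
There is an $\varepsilon>0$ such that $\cO(1)$ minus $\varepsilon$ times a fibre is nef on the bundle $\PP(\mathcal F)$ of rank one quotients.
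Let $\phi$ be the $k$-linear Frobenius morphism of degree $p^N$.
Then $C'$ has the same genus $g$ as $C$, and any invertible quotient of $\phi^*\mathcal F$ has degree at least $\varepsilon p^N$.

If the group above is not zero, Serre duality gives a nonzero map
$$
\phi^*\mathcal F\to\omega_{C'}(c_0+c_1).
$$
Its image is an invertible quotient of degree at most $2g$.
This is impossible when $\varepsilon p^N>2g$.
\epf

\begin{prop}\label{family}
Let $C$ be a connected smooth projective curve over $k$, with two distinct points $c_0,c_1\in C(k)$.
Let $f:C\to X$ be a morphism such that
$$
H^1(C,f^*T_P(-c_0-c_1))=0.
$$
Choose points $x_i\in P(\V)$ that lift $f(c_i)$, and a chart around $f(c_1)$.
Then there is a smooth projective curve $\cC$ over $\V$, with sections $\sigma_0,\sigma_1$, that lifts $(C,c_0,c_1)$ and has the following property.
For any $\varpi\in\V$ with $|\varpi|<1$ close enough to $1$, there is a morphism
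$$
F:\cC_K^{\mathrm{an}}\times\B^n(1)\to\tube X
$$
such that $F(\sigma_0,w)=x_0$ and $F(\sigma_1,w)=\tau(x_1,\varpi w)$.
\end{prop}

\pf
The pointed curve lifts because the stack of smooth pointed curves is smooth over $\mathbf Z$ and $\V$ is henselian.
The field $k$ is the filtered direct limit of the rings $\V/\varpi$ as $|\varpi|\to1$.
By finite presentation, when $|\varpi|$ is close to $1$, the morphism $f$ lifts to
$$
f_1:\cC\otimes\V/\varpi\to P\qquad\text{with}\quad f_1\circ\sigma_i=x_i\bmod\varpi.
$$
Consider the $\V/\varpi$-module
$$
\mathcal O b=H^1(\cC\otimes\V/\varpi,f_1^*T_P(-\sigma_0-\sigma_1)).
$$
It is finitely generated, and its formation commutes with base change because the fibres are curves.
Our assumption and Nakayama's lemma give $\mathcal O b=0$.

Let $A=\V\{w_1,\ldots,w_n\}$ be the ring of restricted power series.
We have two points $a_0=x_0$ and $a_1=\tau(x_1,\varpi w)$ of $P(A)$, and $a_i\equiv x_i\bmod\varpi$.
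We construct by induction compatible morphisms
$$
F_j:\cC\otimes A/\varpi^j\to P\qquad\text{with}\quad F_j\circ\sigma_i=a_i\bmod\varpi^j.
$$
We take for $F_1$ the constant family $f_1$.
Since $P$ is smooth, $F_j$ extends locally modulo $\varpi^{j+1}$, and by flatness the local extensions form a torsor under $F_1^*T_P$.
The two sections are disjoint, and $F_1^*T_P$ surjects onto its restriction to them.
Hence the extensions that take the required values along the sections form a torsor under $F_1^*T_P(-\sigma_0-\sigma_1)$.
Its class lies in $\mathcal O b\otimes_{\V/\varpi}A/\varpi=0$, and so $F_{j+1}$ exists.

In the limit we obtain a morphism of formal schemes $\hat\cC\times\Spf A\to P$.
On special fibres it is $f\circ\mathrm{pr}_1$, which takes its values in $X$.
Its generic fibre $F$ therefore takes its values in $\tube X$.
\epf

\section{Automatic overconvergence}

The field $K$ is again arbitrary, and $\bar k$ is an algebraic closure of $k$.

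\begin{thm}\label{main}
Assume that each connected component of $X_{\bar k}$ receives a morphism $f$ from a connected smooth projective curve such that $f^*T_P$ is ample.
Then every object of $\MIC(X,P)$ is overconvergent:
$$
\Isoc^\dagger(X\subset\bar X/K)=\MIC(X,P).
$$
\end{thm}

\pf
Let $E\in\MIC(X,P)$.
By Theorem \ref{transfer}, it is enough to find, over the completed algebraic closure of $K$, one point of each component at which $E$ is solvable.
We may thus assume that $K$ is algebraically closed and consider a single curve $f:C\to X$.
After composing $f$ with the morphism of Lemma \ref{frob}, we may apply Proposition \ref{family} to any two distinct points $c_0,c_1$.

The resulting morphism $F$ is constant on $\{\sigma_0\}\times\B^n(1)$, and so $F^*E$ is trivial there.
By Proposition \ref{rigid}, it is also trivial on $\{\sigma_1\}\times\B^n(1)$.
But $F$ identifies this last space with the closed polydisc of center $x_1$ and radius $|\varpi|$ inside $\tube{f(c_1)}$.
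Letting $|\varpi|$ tend to $1$, we see that $E$ is solvable at $f(c_1)$.
\epf

\textbf{Example : }
The tangent bundle of $\PP^n$ is ample.
The theorem therefore applies to any geometrically connected locally closed subscheme of $\PP^n_k$ that contains a complete curve.
For a general $P$, it applies to any geometrically connected $X$ that contains a very free rational curve of $P_k$.

\bigskip

\textbf{Example : }
Let $\omega$ be a closed integral $1$-form, defined near $X$, whose reduction is a nonzero covector of $P_k$ at a geometric point $z$ of $X$.
If $c\in K$ and $|c|>1$, the connection $(\cO,d+c\omega)$ is not solvable at $z$.
Indeed, a horizontal basis with constant term $1$ would be an invertible function on $\B^n(1^-)$.
All its coefficients would then have absolute value at most $1$, whereas one of its linear coefficients has absolute value $|c|$.

We may take $\omega=dt_1$ when $X$ lies in a standard affine chart of $\PP^n$.
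Thus the curve in the theorem cannot be dispensed with.
We may also take an invariant form on an abelian scheme $P$, with $X=P_k$.
Thus ``ample'' cannot be replaced by ``nef''.

\begin{cor}\label{proj}
Let $X$ be a closed subscheme of $\PP^n_k$.
All connections on the tube $\tube X\subset\PP^{n,\mathrm{an}}_K$ are convergent if and only if $X$ has no isolated point.
In this case, the category of connections on $\tube X$ is the category of convergent isocrystals on $X$.
In particular, it does not depend on the projective embedding, and the de Rham cohomology of any connection on $\tube X$ is a rigid cohomology group of $X$.
\end{cor}

\pf
If there is no isolated point, each geometric component contains a complete curve and Theorem \ref{main} applies.
The last assertions are then part of Berthelot's theory.
If $x$ is an isolated point, its tube is open and closed in $\tube X$.
We put on it the connection $d+c\,dt_1$ of the last example, and we take the trivial connection elsewhere.
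\epf

Convergence, which is a growth condition, becomes in this way a property of analytic continuation.

\begin{cor}
Let $\mathcal X\subset\PP^n_\V$ be a smooth closed subscheme of pure positive relative dimension.
A connection on $\mathcal X_K^{\mathrm{an}}$ is convergent if and only if it extends to a connection on the tube of $\mathcal X_k$ in $\PP^n$.
\end{cor}

\pf
Restriction from the tube to $\mathcal X_K^{\mathrm{an}}$ is an equivalence on convergent connections, since both categories are realizations of the convergent isocrystals on $\mathcal X_k$.
By Corollary \ref{proj}, every connection on the tube is convergent.
\epf

Finally, we treat varieties that need not contain any complete curve.

\begin{thm}\label{all}
Let $X$ be any locally closed subscheme of $\PP^m_k$, and embed $X\times\PP^1_k$ into $\PP^{2m+1}_k$ by the Segre map.
Then pull-back along $X\times\PP^1_k\to X$ gives an equivalence of tensor categories
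$$
\Isoc^\dagger(X/K)\simeq\MIC(X\times\PP^1_k,\hat\PP^{2m+1}_\V).
$$
In other words, the overconvergent isocrystals on $X$ are all the connections on the germ of $\PP^{2m+1,\mathrm{an}}_K$ along $\tube{X\times\PP^1_k}$.
\end{thm}

\pf
Each geometric component of $X\times\PP^1_k$ contains a line.
By Theorem \ref{main}, the right hand side is $\Isoc^\dagger(X\times\PP^1_k/K)$.
It remains to see that pull-back
$$
\Isoc^\dagger(X/K)\to\Isoc^\dagger(X\times\PP^1_k/K)
$$
is an equivalence.
This is well known, and we recall the argument.

Since the category does not depend on the embedding, we may compute it inside $\hat\PP^m_\V\times\hat\PP^1_\V$.
There the tube is $\tube X\times\PP^{1,\mathrm{an}}$.
Since $\PP^{1,\mathrm{an}}$ is proper, this tube has a basis of neighborhoods $W\times\PP^{1,\mathrm{an}}$, where $W$ runs through the open neighborhoods of $\tube X$.

Let $M$ be a connection on $W\times\PP^{1,\mathrm{an}}$.
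A vector bundle with a connection on the projective line is trivial in characteristic zero.
By GAGA and cohomology and base change, $N=\mathrm{pr}_{1*}M$ is a vector bundle and $M=\mathrm{pr}_1^*N$.
The component of the connection along $\PP^1$ is the canonical one, because $H^0(\PP^1,\Omega^1)=0$.
The component along $W$ descends to a connection on $N$.
Hence $\mathrm{pr}_1^*$ is an equivalence on connections, and restriction to $W\times\{0\}$ is a quasi-inverse.
Both functors preserve overconvergence, by functoriality.
\epf

\end{document}
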